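\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Exp}[Def]{Example}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Con}[Def]{Construction}
\newtheorem*{Ques*}{Question}
\newtheorem*{Theo*}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
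\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\sCM}{\underline{\mathrm{CM}}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title[Quotient singularities and cluster categories]{Which quotient singularities give cluster categories?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G \leq \SL_d(\CC)$ be a non-trivial finite group such that $\CC^d/G$ is an isolated singularity. For certain cyclic groups, the stable category of Cohen-Macaulay modules over this singularity is known to be the generalized cluster category of a finite dimensional algebra of global dimension at most $d-1$. We determine all groups with this property: they are the groups whose centre contains an element of age one. For cyclic groups, this means that the singularity is not terminal. We only assume an equivalence of triangulated categories. The proof turns such an equivalence into a grading of a corner of a skew-group algebra, extends this grading over the missing vertex of the McKay quiver, and shows that it is positive.
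\end{abstract}

\maketitle

\section{Introduction}

Let $G \leq \SL_d(\CC)$ be a non-trivial finite group acting freely on $\CC^d \setminus \{0\}$, and let $R = \CC[x_1,\ldots,x_d]^G$. The completion $\widehat{R}$ at the origin is a Gorenstein isolated singularity. Its stable category of maximal Cohen-Macaulay modules $\sCM(\widehat{R})$ is $(d-1)$-Calabi-Yau and has a $(d-1)$-cluster tilting object \cite{Iyama}. Categories with these two properties also arise from finite dimensional algebras $A$ of global dimension at most $d-1$, as the generalized cluster categories $\cC_{d-1}(A)$ of Amiot \cite{Amiot} and Guo \cite{Guo}.

For $d=2$ the two constructions meet in the McKay correspondence, since the stable category of a Kleinian singularity is the $1$-cluster category of a Dynkin quiver. Keller and Reiten \cite{KR} showed that the group $\langle \frac13(1,1,1) \rangle$ gives the cluster category of the Kronecker quiver with three arrows. Amiot, Iyama and Reiten \cite{AIR} extended this to all cyclic groups $\langle \frac1n(a_1,\ldots,a_d) \rangle$ with $0<a_j<n$ and $a_1+\cdots+a_d=n$. This leaves the following problem.

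\begin{Ques*}
For which groups $G$ is $\sCM(\widehat{R})$ a generalized cluster category $\cC_{d-1}(A)$?
\end{Ques*}

Weaker descriptions are available for every $G$. Thanhoffer de V\"olcsey and Van den Bergh \cite{TV} present the stable category by a dg quiver. Building on the tilting object of Iyama and Takahashi \cite{IT}, Hanihara and Iyama \cite{HI} present it as a cyclic quotient of a cluster category, in which the higher Auslander-Reiten translation is replaced by one of its roots. Such a root already occurs in \cite{KMV} for the group $\langle \frac12(1,1,1,1) \rangle$.

There are also results on the limits of the method of \cite{AIR}, which requires a higher preprojective grading of the skew-group algebra. Thibault \cite{Thibault} found groups for which no such grading exists, and the gradings given by cuts of the McKay quiver were classified for abelian groups in \cite{DG}. These results do not decide the question. An abstract equivalence need not respect the standard cluster tilting objects or the standard dg enhancements, and the stable category does not see the trivial vertex of the McKay quiver.

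In this article, we answer the question in every dimension. Write the eigenvalues of $g \in G$ as $\exp(2\pi i a_j)$ with $0 \leq a_j < 1$. The \emph{age} of $g$ is $a_1 + \cdots + a_d$, and $g$ is \emph{junior} if its age is $1$.

\begin{Theo*}[Theorem \ref{Theo: classification}]
Let $G \leq \SL_d(\CC)$ be a non-trivial finite group acting freely on $\CC^d \setminus \{0\}$. There is a triangle equivalence $\sCM(\widehat{R}) \simeq \cC_{d-1}(A)$ for a finite dimensional algebra $A$ of global dimension at most $d-1$ if and only if the centre of $G$ contains a junior element.
\end{Theo*}

For cyclic groups, the condition says that $\CC^d/G$ is not terminal. For non-abelian groups it is strictly stronger, as we show with a group of order $120$ in $\SL_4(\CC)$. That group does not give a cluster category even if $A$ is allowed to have arbitrary finite global dimension.

Sufficiency of the condition follows by adapting the grading of \cite{AIR}, and the work lies in necessity. A cluster category carries a grading, which we transport to the Yoneda algebra of the non-trivial vertices of the McKay quiver. This is possible because that algebra can be recovered from the triangulated structure alone. A computation in Hochschild homology then shows that the grading comes from an endomorphism $w$ of $\CC^d$ of trace $1$. Finally, the bound on the global dimension forces the eigenvalues of $w$ to be positive, and $\exp(2\pi i w)$ is the required element.

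\subsection{Outline}
Section \ref{Sec: Preliminaries} contains the facts on cluster categories and skew-group algebras that we use. In Section \ref{Sec: Sufficiency} we construct a cluster category from a central junior element. In Section \ref{Sec: Gradings} we extract a grading from an arbitrary equivalence with a cluster category. In Section \ref{Sec: Central} we turn this grading into a group element and prove the classification. Section \ref{Sec: Examples} gives consequences and examples.

\section{Preliminaries}\label{Sec: Preliminaries}

\subsection{Conventions and Notation}
All algebras, categories and functors are $\CC$-linear, and $D$ denotes the (graded) dual. For a dg algebra $E$, we write $\Der(E)$ for the derived category of right dg modules and $\per E$ for its subcategory of perfect objects. Besides the cohomological degree and the polynomial degree, we use a third $\ZZ$-grading, called \emph{weight}. Its shift is $M(n)_m = M_{n+m}$, and $\per^{\ZZ} E$ is the perfect derived category of weight graded dg modules.

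Throughout, $d \geq 2$, the space $V$ is the span of $x_1,\ldots,x_d$, and $G \leq \SL(V)$ is a non-trivial finite group acting freely on $V \setminus \{0\}$. We put
\[ S = \Sym V, \qquad R = S^G, \qquad \Lambda = S \ast G, \qquad \cC = \sCM(\widehat{R}). \]
The category $\cC$ is the idempotent completion of $\sCM(R)$, see \cite[Appendix A]{KMV}. For an irreducible representation $\rho$, let $e_\rho \in \CC G$ be its central idempotent. We write $e$ for the idempotent of the trivial representation $\mathbf{1}$, and $f = 1-e$. Then $e\Lambda e \simeq R$, and $\Lambda/\Lambda e \Lambda$ is finite dimensional because the action is free. The matrix $\frac1n(a_1,\ldots,a_d)$ is diagonal with entries $\exp(2\pi i a_j/n)$.

\subsection{Cluster categories}
Let $A$ be a finite dimensional algebra of finite global dimension. Let $\nu$ be the Serre functor of $\Db(A)$, and put $F = \nu^{-1}[d-1]$.

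\begin{Def}\label{Def: cluster}
The \emph{cluster category} $\cC_{d-1}(A)$ is the idempotent complete triangulated hull of the orbit category $\Db(A)/F$, in the sense of \cite{Keller}.
\end{Def}

If $\gldim A \leq d-1$ and $\cC_{d-1}(A)$ is Hom-finite, this is the category studied in \cite{Amiot, Guo}. We need the following description, which is part of the construction in \cite{Keller}. The endomorphism algebra $\cO$ of $A$ in the dg orbit category is weight graded, with $H^j(\cO)_n = \Hom(A, F^nA[j])$. We have
\[ \cC_{d-1}(A) = \per \cO, \qquad \Db(A) \simeq \per^{\ZZ} \cO, \]
and $F$ corresponds to the shift $(1)$. In particular $\nu = (-1)[d-1]$. The functor $\pi$ which forgets the weights satisfies
\begin{equation}\label{Eq: orbit}
\Hom(\pi X, \pi Y) = \bigoplus_{n \in \ZZ} \Hom(X, Y(n)) \qquad \text{for } X, Y \in \Db(A).
\end{equation}

Recall that a functorially finite subcategory $\cU$ of a triangulated category is \emph{$(d-1)$-cluster tilting} if it consists exactly of the objects $X$ with $\Hom(\cU, X[j]) = 0$ for $1 \leq j \leq d-2$, and also exactly of those with $\Hom(X, \cU[j]) = 0$ for these $j$. Such subcategories have higher Auslander-Reiten angles.

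\begin{Theo}\cite[Theorem 3.10]{IY}\label{Theo: AR angle}
Let $\cU$ be a $(d-1)$-cluster tilting subcategory of a Hom-finite Krull-Schmidt triangulated category with Serre functor $\nu$. For each indecomposable $X \in \cU$ there are triangles
\[ Y_{i+1} \xrightarrow{\iota_i} P_i \xrightarrow{p_i} Y_i \longrightarrow Y_{i+1}[1] \qquad (1 \leq i \leq d) \]
with $P_i \in \cU$, $Y_1 = X$, $Y_{d+1} = 0$ and $Y_d \simeq P_d \simeq \nu X[1-d]$. Here $p_1$ is a sink map in $\cU$, and $p_i$ is a minimal right $\cU$-approximation for $i \geq 2$.
\end{Theo}

The next result produces cluster categories from graded Calabi-Yau algebras.

\begin{Theo}\cite[Theorem 4.1]{AIR}\label{Theo: AIR}
Let $B = \bigoplus_{n \geq 0} B_n$ be a noetherian bimodule $d$-Calabi-Yau algebra of Gorenstein parameter $1$, with all $B_n$ finite dimensional. Let $\varepsilon \neq 1$ be an idempotent of $B_0$ such that $B/B\varepsilon B$ is finite dimensional and $\varepsilon B_0(1-\varepsilon) = 0$. Then $A = B_0/B_0 \varepsilon B_0$ has global dimension at most $d-1$, and there is a triangle equivalence $\sCM(\varepsilon B \varepsilon) \simeq \cC_{d-1}(A)$.
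\end{Theo}

\subsection{Skew-group algebras and their dg models}
The algebra $\Lambda$ is Koszul. The terms of its Koszul bimodule resolution are generated by the $\CC G$-bimodules $\ext^i V \otimes \CC G$, and the self-duality of this resolution makes $\Lambda$ bimodule $d$-Calabi-Yau \cite{BSW}.

\begin{Con}\label{Con: Gamma}
For $1 \leq i \leq d$, place $\widetilde{W}_i = \ext^i V \otimes \CC G$ in polynomial degree $i$ and cohomological degree $1-i$. Let $\widetilde{\Lambda}$ be the tensor algebra of $\bigoplus_i \widetilde{W}_i$ over $\CC G$, with the quadratic differential induced by the comultiplication of $\ext V$. By Koszulity, $\widetilde{\Lambda} \to \Lambda$ is a quasi-isomorphism. Put
\[ I = \widetilde{\Lambda} e \widetilde{\Lambda}, \qquad \Gamma = \widetilde{\Lambda}/I, \qquad l = f \CC G, \qquad W_i = f \widetilde{W}_i f. \]
Then $\Gamma$ is the tensor algebra of $W = \bigoplus_i W_i$ over $l$. It is the cobar construction of the coalgebra $l \oplus W$. We write $K$ for the dual algebra, with $DW_i$ in degree $i$. Thus $K$ is the Yoneda algebra $\Ext^*_\Gamma(l,l)$, and $\Gamma$ is the graded dual of the bar construction of $K$.
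\end{Con}

Since $\widetilde{\Lambda}$ is a tensor algebra, $\widetilde{\Lambda}e$ is semi-free over $e\widetilde{\Lambda}e$, and multiplication identifies $\widetilde{\Lambda}e \otimes_{e\widetilde{\Lambda}e} e\widetilde{\Lambda}$ with $I$. Hence $I \simeq \Lambda e \Lotimes_R e \Lambda$. Both $\Lambda e$ and $e \Lambda$ are isomorphic to $S$ as $R$-modules, so
\begin{equation}\label{Eq: Tor}
H^{-j}(\Gamma) \simeq \Tor^R_{j-1}(S,S) \qquad \text{for } j \geq 2.
\end{equation}

For $\rho \neq \mathbf{1}$, let $T_\rho \in \cC$ be the module of covariants $(\widehat{S} \otimes \rho)^G$, and let $T = \bigoplus_{\rho \neq \mathbf{1}} T_\rho$.

\begin{Theo}\label{Theo: known}
The following hold.
\begin{enumerate}
\item The category $\cC$ is Hom-finite and $(d-1)$-Calabi-Yau, and $\add T$ is $(d-1)$-cluster tilting \cite{Iyama}.
\item There are a dg algebra $E_0$ and a triangle equivalence $\per E_0 \simeq \cC$ taking $E_0$ to $T$, such that $\tau_{\leq 0}E_0$ is quasi-isomorphic to the basic version of $\Gamma$ \cite{TV, KY, Booth}.
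\end{enumerate}
\end{Theo}

We pass freely between $\Gamma$, $K$ and their basic versions. A weight grading of a basic version, with the vertex idempotents in weight $0$, induces one of the original algebra with $l$ in weight $0$.

We conclude with the derivations that will define all our gradings.

\begin{Def}\label{Def: derivations}
An element $w \in \End_G(V)$ induces derivations of $S$, $\Lambda$, $\widetilde{\Lambda}$ and $\Gamma$, all denoted by $\delta_w$. For $c = \sum_\rho c_\rho e_\rho$ in the centre of $\CC G$, we put $\delta_{w,c} = \delta_w - [c,-]$.
\end{Def}

\begin{Rem}\label{Rem: eigenvalues}
Let $U$ be a subrepresentation of $S$ or of $\ext V$ on which $w$ acts, as a derivation, by the scalar $\lambda$. The space $e_\sigma (U \otimes \CC G) e_\rho$ is non-zero exactly when $\sigma$ occurs in $U \otimes \rho$, and $\delta_{w,c}$ acts on it by $\lambda + c_\rho - c_\sigma$.
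\end{Rem}

\section{Central junior elements}\label{Sec: Sufficiency}

The grading in the following proof extends the one used for cyclic groups in \cite[Section 5]{AIR}.

\begin{Pro}\label{Pro: sufficiency}
If the centre of $G$ contains a junior element, then $\cC \simeq \cC_{d-1}(A)$ for an algebra $A$ with $\gldim A \leq d-1$.
\end{Pro}

\begin{proof}
Let $\gamma$ be central and junior. Since $1$ is not an eigenvalue of $\gamma$, we can write $\gamma = \exp(2\pi i w)$, where $w \in \End_G(V)$ is diagonalisable with eigenvalues in $(0,1)$ and $\tr w = 1$. Choose $c_\rho \in [0,1)$ such that $\gamma$ acts on $\rho$ by $\exp(2\pi i c_\rho)$.

Let $S_\lambda$ be an eigenspace of $\delta_w$ on $S$. If $\sigma$ occurs in $S_\lambda \otimes \rho$, then comparing the actions of $\gamma$ shows that $\lambda + c_\rho - c_\sigma$ is an integer. It is greater than $-1$, because $\lambda \geq 0$. By Remark \ref{Rem: eigenvalues}, the eigenspaces of $\delta_{w,c}$ therefore form a nonnegative grading $\Lambda = \bigoplus_{n \geq 0} \Lambda_n$. Each $\Lambda_n$ is finite dimensional, as it only involves $S_\lambda$ with $\lambda < n+1$.

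The Koszul bimodule resolution is homogeneous for this grading. Its last term is generated by $\ext^d V \otimes \CC G$, which has degree $\tr w = 1$. Hence the Gorenstein parameter is $1$. For $\sigma = \mathbf{1}$ we have $c_\sigma = 0$, so degree $0$ requires $\lambda = 0$. This gives $e\Lambda_0 = \CC e$, and in particular $e \Lambda_0 (1-e) = 0$.

Theorem \ref{Theo: AIR} now yields $\sCM(R) \simeq \cC_{d-1}(A)$. The right hand side is idempotent complete, so $\sCM(R) \simeq \cC$.
\end{proof}

\section{From cluster categories to gradings}\label{Sec: Gradings}

In this section, we assume $d \geq 3$ and fix a triangle equivalence $\cC \simeq \cC_{d-1}(A) = \per \cO$, where $A$ has finite global dimension. Our aim is to construct a weight grading of $\Gamma$.

\subsection{Lifting the cluster tilting object}
That rigid objects are gradable is a familiar principle, see \cite{KMV, AO}. We need it in the following form.

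\begin{Lem}\label{Lem: gradable}
Every $X \in \per \cO$ with $\Hom(X,X[1]) = 0$ is isomorphic to $\pi \widetilde{X}$ for some $\widetilde{X} \in \per^{\ZZ} \cO$.
\end{Lem}

\begin{proof}
We may assume that $X$ is semi-free. Let $\partial$ be the derivation of $\cO$ which multiplies elements of weight $m$ by $m$. Using a basis, choose a linear map $\nabla \colon X \to X$ of degree $0$ with $\nabla(xa) = \nabla(x)a + x\partial(a)$. Its commutator with the differential is a closed $\cO$-linear map of degree $1$, hence null-homotopic. Subtracting a homotopy, we may assume that $\nabla$ is a chain map. We view $X$ as a complex of $\CC[z]$-modules, with $z$ acting by $\nabla$.

For $\mu \in \CC$, let $L_\mu$ be the complex $\CC[z] \to \CC[z,(z-\mu)^{-1}]$ in degrees $0$ and $1$, and put $X_\mu = L_\mu \otimes_{\CC[z]} X$. Each $H^j(X)$ is finite dimensional, because $\cC$ is Hom-finite. Therefore the natural map $X_\mu \to X$ identifies $H^j(X_\mu)$ with the generalized $\mu$-eigenspace of $\nabla$. An element $a \in \cO$ of weight $m$ defines a map
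\[ X_\mu \to X_{\mu+m}, \qquad q(z) \otimes x \mapsto q(z-m) \otimes xa. \]
This makes $\widetilde{X} = \bigoplus_\mu X_\mu$ a dg $\cO$-module, and $\widetilde{X} \to X$ is an $\cO$-linear quasi-isomorphism. Giving $X_\mu$ the weight $\lfloor \operatorname{Re} \mu \rfloor$ makes $\widetilde{X}$ weight graded.

For a weight graded module $Y$, taking components of weight $0$ exhibits $\Hom(\widetilde{X},Y)$ as a natural direct summand of $\Hom(X,\pi Y)$. Since $X$ is compact, so is $\widetilde{X}$.
\end{proof}

As $d \geq 3$, the lemma applies to each $T_\rho$. We fix lifts $\widetilde{T}_\rho \in \Db(A)$ and denote their sum by $\widetilde{T}$.

\begin{Lem}\label{Lem: U}
The subcategory $\cU = \add \{ \widetilde{T}(n) \mid n \in \ZZ \}$ of $\Db(A)$ is $(d-1)$-cluster tilting.
\end{Lem}

\begin{proof}
The sums in \eqref{Eq: orbit} are finite dimensional, so $\cU$ is functorially finite. They also show that $\Hom(\cU,\cU[j]) = 0$ for $1 \leq j \leq d-2$. If $X$ is orthogonal to $\cU$ in these degrees, on either side, then $\pi X \in \add T$. Factor the identity of $\pi X$ through a sum of copies of $T$ and take the component of weight $0$. This factors the identity of $X$ through $\cU$, so $X \in \cU$.
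\end{proof}

Apply Theorem \ref{Theo: AR angle} to $\widetilde{T}_\rho \in \cU$. The last term of the resulting sequence of triangles is
\begin{equation}\label{Eq: last term}
\nu \widetilde{T}_\rho[1-d] = \widetilde{T}_\rho(-1).
\end{equation}
Applying $\pi$, we obtain triangles in $\cC$, which we write as
\begin{equation}\label{Eq: tower}
Y^\rho_{i+1} \xrightarrow{\iota_i} P^\rho_i \xrightarrow{p_i} Y^\rho_i \longrightarrow Y^\rho_{i+1}[1] \qquad (1 \leq i \leq d).
\end{equation}
We also put $P_0^\rho = Y_1^\rho = T_\rho$. By \eqref{Eq: orbit}, the map $p_1$ is a sink map in $\add T$, and the other $p_i$ are minimal right $\add T$-approximations. In particular, all composites $P^\rho_{i+1} \to P^\rho_i$ are radical.

\subsection{The Yoneda algebra}
We now have two dg enhancements of $\cC$, which need not be equivalent. The next proposition shows that they give the same Yoneda algebra.

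\begin{Pro}\label{Pro: Yoneda}
Let $E$ be a dg algebra with a triangle equivalence $\per E \simeq \cC$ taking $E$ to $T$. Denote by $M_\rho$ the simple $H^0(E)$-module corresponding to $T_\rho$, viewed in $\Der(\tau_{\leq 0}E)$. Then each $M_\rho$ is perfect, and the graded algebra $\bigoplus_{\rho,\sigma} \Ext^*(M_\rho,M_\sigma)$ is isomorphic to the basic version of $K$.
\end{Pro}

\begin{proof}
By Theorem \ref{Theo: known}, the algebra in question is the basic version of $K$ when $E = E_0$. It therefore suffices to describe it in terms of the triangles \eqref{Eq: tower} alone. We view objects of $\cC$ as $\tau_{\leq 0}E$-modules by restriction, so that $H^0(X) = \Hom(T,X)$. For $P \in \add T$, the truncation $\overline{P} = \tau_{\leq 0}P$ lies in $\add \tau_{\leq 0}E$.

\emph{A resolution of $M_\rho$.} Put $Z_0^\rho = M_\rho$, let $Z^\rho_1$ be the cocone of $\overline{T}_\rho \to M_\rho$, and put $Z^\rho_i = \tau_{\leq 0}Y^\rho_i$ for $i \geq 2$. For $i \geq 1$, the natural map $Z_i^\rho \to Y_i^\rho$ is bijective on negative cohomology and identifies $H^0(Z_i^\rho)$ with the image of $H^0(p_i)$. Its cone lies in $\Der^{\geq 0}$, and in $\Der^{\geq 1}$ if $i \geq 2$. Consequently, for $N \in \Der^{\leq 0}$ we have the following.
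\begin{enumerate}[label=(\roman*)]
\item A map $N \to Y_i^\rho$ lifts to $Z_i^\rho$ if and only if its image on $H^0$ lies in that of $p_i$, and the lift is unique.
\item The map $\Hom(N,Z_i^\rho[1]) \to \Hom(N,Y_i^\rho[1])$ is injective for $i \geq 2$.
\end{enumerate}
For $i \geq 1$, the cone of $Z^\rho_{i+1} \to \overline{P}{}^\rho_i$ maps to $Y_i^\rho$. The long exact cohomology sequence and (i) identify this cone with $Z_i^\rho$. Hence we have triangles
\begin{equation}\label{Eq: resolution}
Z^\rho_{i+1} \longrightarrow \overline{P}{}^\rho_i \longrightarrow Z^\rho_i \longrightarrow Z^\rho_{i+1}[1] \qquad (0 \leq i \leq d),
\end{equation}
which map to the triangles \eqref{Eq: tower} for $i \geq 1$. Since $Z^\rho_{d+1} = 0$, the object $M_\rho$ is perfect. Each $H^0(\overline{P}{}^\rho_i) \to H^0(Z^\rho_i)$ is a projective cover, so the connecting maps give isomorphisms
\[ \Ext^a(M_\rho,M_\sigma) \simeq \Hom(Z^\rho_a,M_\sigma) \simeq \Hom_\cC(P^\rho_a,T_\sigma)/\operatorname{rad}_\cC(P^\rho_a,T_\sigma) \]
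for $0 \leq a \leq d$. All other $\Ext$ groups vanish.

\emph{The product.} Let $1 \leq a \leq d-1$, and let $\xi \in \Ext^a(M_\rho,M_\sigma)$ be represented by $g_0 \colon P^\rho_a \to T_\sigma$. Put $h_1 = g_0 \iota_a \colon Y^\rho_{a+1} \to Y_1^\sigma$. Suppose that $h_i \colon Y^\rho_{a+i} \to Y^\sigma_i$ has been constructed, with $a+i \leq d$. Then $h_i p_{a+i}$ factors through $p_i$. For $i=1$ this holds because $h_1p_{a+1}$ is radical, and for $i \geq 2$ because $p_i$ is an approximation. Choose a factorisation $g_i \colon P^\rho_{a+i} \to P_i^\sigma$, and complete it to a morphism of triangles $(h_{i+1},g_i,h_i)$. These choices are made in $\cC$, without reference to $E$.

By (i), each $h_i$ lifts uniquely to a map $Z^\rho_{a+i} \to Z^\sigma_i$. By (i) and (ii), these lifts and the truncations of the $g_i$ form morphisms between the triangles \eqref{Eq: resolution} for $i \geq 1$. The square formed by $g_0$ and the lift of $h_1$ also commutes. It completes to a morphism of triangles whose third component $Z^\rho_a \to M_\sigma$ represents $\xi$.

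Now let $\eta \in \Ext^b(M_\sigma,M_\tau)$ be represented by $g' \colon P^\sigma_b \to T_\tau$, where $b \geq 1$ and $a+b \leq d$. The morphisms of triangles above commute with the connecting maps, so $\eta\xi$ is represented by $g'g_b$. This formula does not involve $E$.
\end{proof}

\subsection{The weights}
We can now transfer the grading of $\cO$ to $\Gamma$.

\begin{Pro}\label{Pro: weights}
There are weight gradings of the $l$-bimodules $W_i$ which make $\Gamma$ a weight graded dg algebra and have the following properties.
\begin{enumerate}
\item The bimodule $W_d$ is concentrated in weight $1$.
\item If $\gldim A \leq d-1$, then the smallest weight occurring in $H^{-j}(\Gamma)$ tends to $+\infty$ as $j \to \infty$.
\end{enumerate}
\end{Pro}

\begin{proof}
Let $E = \bigoplus_n \RHom(\widetilde{T},\widetilde{T}(n))$ be the weight graded endomorphism dg algebra of $\widetilde{T}$, and put $\Gamma' = \tau_{\leq 0}E$. Since $T$ generates $\cC$, Proposition \ref{Pro: Yoneda} applies to $E$. Place $M = \bigoplus_\rho M_\rho$ in weight $0$. Then $\cE = \RHom_{\Gamma'}(M,M)$ is weight graded, and its cohomology is the basic version of $K$. We obtain a weight grading of $K$, and dually of $W$ and $\Gamma$.

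For this choice of $E$, the resolution \eqref{Eq: resolution} is weight graded. By \eqref{Eq: last term}, its last term is generated in weight $1$. This proves (1).

Next, we claim that the same weights occur in $H^{-j}(\Gamma)$ and in $H^{-j}(\Gamma')$. We use basic versions. As in \cite{DwG}, the evaluation map
\[ \RHom_{\Gamma'}(M,N) \Lotimes_{\cE} M \longrightarrow N \]
is a quasi-isomorphism for every $N$ in the localising subcategory generated by the compact object $M$. This applies to $N = D\Gamma'$, which is the homotopy colimit of its truncations $\tau_{\leq n}D\Gamma'$, each with finite dimensional total cohomology. Moreover, $\RHom_{\Gamma'}(M,D\Gamma') \simeq DM$. The Eilenberg-Moore spectral sequence of the tensor product therefore takes the form
\[ \Tor^K(l,l) \Longrightarrow H^*(D\Gamma'). \]
It respects weights, and it converges since it arises from an exhaustive increasing filtration starting at $0$. By Construction \ref{Con: Gamma}, the left hand side is $DH^{-j}(\Gamma)$ in total degree $j$. Both $H^{-j}(\Gamma)$ and $H^{-j}(\Gamma')$ have the same finite dimension as $\Hom_\cC(T,T[-j])$. Hence the spectral sequence degenerates, and the claim follows.

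Suppose now that $\gldim A \leq d-1$. Then $F$ preserves the aisle $\Der^{\leq 0}$ of $\Db(A)$. By Hom-finiteness and \eqref{Eq: orbit}, we have $H^0(F^mA) = 0$ for some $m > 0$, and hence $F^m\Der^{\leq 0} \subseteq \Der^{\leq -1}$. It follows that there is an integer $n_0$ such that
\[ H^{-j}(\Gamma')_n = \Hom(F^{-n}\widetilde{T},\widetilde{T}[-j]) = 0 \qquad \text{for all } n < n_0 \text{ and all } j \geq 0. \]
For each fixed $n$, this space also vanishes for all large $j$, because $A$ has finite global dimension. Together with the claim, this proves (2).
\end{proof}

\section{From gradings to central elements}\label{Sec: Central}

We keep the assumption $d \geq 3$. The grading from Proposition \ref{Pro: weights} is only defined away from the trivial vertex. We first extend it to $\Lambda$ as a derivation, and then study the eigenvalues of the extension.

\subsection{Extending derivations}
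The obstruction to extending a derivation lies in the Hochschild homology of $R$. It is controlled by the following computation, in which subscripts denote the polynomial degree.

\begin{Lem}\label{Lem: injective}
The map $\HH_{d-2}(R)_d \to \HH_{d-2}(\Lambda)_d$ induced by $R = e\Lambda e \subseteq \Lambda$ is injective.
\end{Lem}

\begin{proof}
Since $\Lambda$ is free of finite rank over $S$, restriction of scalars induces a map $\HH_*(\Lambda) \to \HH_*(S) = \Omega^*_S$. As $e\Lambda \simeq S$, its composite with the given map is induced by the inclusion $R \subseteq S$. We show that this composite is injective.

We have $R_1 = 0$, so a normalised Hochschild chain $r_0[r_1|\cdots|r_m]$ of $R$ has polynomial degree at least $2m$. For $d \geq 5$ we have $2(d-2) > d$, and hence $\HH_{d-2}(R)_d = 0$.

For $d = 3$, the relevant chains are $1[r]$ with $r \in R_3$, and $r \mapsto \mathrm{d}r$ is injective.

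For $d = 4$, the relevant chains form the space $R_2 \otimes R_2$, and the boundary of $1[q|q']$ is $q[q'] - 1[qq'] + q'[q]$. The cycles are thus the antisymmetric tensors. Up to a non-zero scalar, they are mapped by the restriction to $\ext^2 R_2$ of
\[ \ext^2(\Sym^2 V) \to \Omega^2_S, \qquad q \wedge q' \mapsto \mathrm{d}q \wedge \mathrm{d}q'. \]
This map is non-zero and $\GL(V)$-equivariant. Its source is the irreducible representation of highest weight $(3,1,0,0)$, so it is injective.
\end{proof}

\begin{Pro}\label{Pro: lifting}
Let $\delta$ be a derivation of $\Gamma$ which vanishes on $l$, commutes with the differential, and preserves the cohomological and the polynomial degree. Then $\delta = \delta_{w,c}$ for some $w \in \End_G(V)$ and some $c$ in the centre of $l$.
\end{Pro}

\begin{proof}
For a dg $\widetilde{\Lambda}$-bimodule $N$, write $H^*(\Lambda,N)$ for its Hochschild cohomology. The sequence $0 \to I \to \widetilde{\Lambda} \to \Gamma \to 0$ gives an exact sequence in polynomial degree $0$,
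\[ \HH^1(\Lambda)_0 \longrightarrow H^1(\Lambda,\Gamma)_0 \longrightarrow H^2(\Lambda,I)_0 \longrightarrow \HH^2(\Lambda)_0. \]
The algebra $\Lambda$ is bimodule $d$-Calabi-Yau, with Gorenstein parameter $d$ for the polynomial degree. Van den Bergh duality \cite{VdB} therefore gives natural isomorphisms $H^i(\Lambda,N)_0 \simeq H_{d-i}(\Lambda,N)_d$. Since $I \simeq \Lambda e \Lotimes_R e\Lambda$, we have $H_*(\Lambda,I) \simeq \HH_*(R)$, and the last map in the sequence becomes the map of Lemma \ref{Lem: injective}. It is injective, so the first map is surjective.

We now identify the first two groups. The Hochschild cohomology of $S \ast G$ decomposes over the conjugacy classes of $G$, and the summand of $g$ vanishes in degrees below the codimension of the fixed space of $g$, see \cite{Farinati}. For $g \neq 1$ this codimension is $d$. Hence $\HH^1(\Lambda)$ is the space of $G$-invariant derivations of $S$, and $\HH^1(\Lambda)_0$ consists of the classes of the $\delta_w$.

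Since $\widetilde{\Lambda}$ is semi-free over $\CC G$ and $\Gamma$ has no components of positive cohomological degree, $H^1(\Lambda,\Gamma)$ is the space of closed derivations $\widetilde{\Lambda} \to \Gamma$ of cohomological degree $0$ vanishing on $\CC G$, modulo homotopies and inner derivations. As $e\Gamma = \Gamma e = 0$, such derivations are the same as derivations of $\Gamma$ vanishing on $l$. There are no non-zero homotopies of polynomial degree $0$. Indeed, such a homotopy would send $W_i$ to elements of polynomial degree $i$ and cohomological degree $-i$, whereas a word of length $s \geq 1$ and polynomial degree $i$ has cohomological degree $s-i$. The inner derivations of polynomial degree $0$ which vanish on $l$ are given by the centre of $l$. Surjectivity thus says that $\delta - \delta_w = -[c,-]$ for suitable $w$ and $c$.
\end{proof}

\subsection{Integrality}
Next, we assign a value of $c$ to the trivial vertex. Both $W_1$ and $W_2$ are needed for this.

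\begin{Lem}\label{Lem: integrality}
Let $w \in \End_G(V)$ be diagonalisable, and let $c$ be central in $l$. Suppose that $\delta_{w,c}$ has integer eigenvalues on $W_1$ and $W_2$. Then $\delta_w$ has integer eigenvalues on $R$, and $\exp(2\pi i w)$ is a central element of $G$.
\end{Lem}

\begin{proof}
Decompose $V = V_1 \oplus \cdots \oplus V_s$ into irreducible representations such that $w$ acts on $V_j$ by a scalar $w_j$. None of the $V_j$ is trivial. All congruences below are modulo $\ZZ$.

If $i \neq j$, then $V_j$ occurs in $V_i \otimes V_j \otimes V_i^*$. If $\dim V_i \geq 2$, then $V_i$ occurs in $\ext^2 V_i \otimes V_i^*$. By Remark \ref{Rem: eigenvalues}, the hypothesis on $W_2$ gives
\begin{equation}\label{Eq: congruence}
c_{V_j} - w_j \equiv c_{V_i^*} + w_i \qquad \text{whenever } i \neq j \text{ or } \dim V_i \geq 2.
\end{equation}
If some $V_i$ has dimension $1$, then $G$ acts faithfully on it and is cyclic, so $s = d \geq 3$. Otherwise \eqref{Eq: congruence} holds for all $i$ and $j$. In either case, the $2s$ numbers $c_{V_j} - w_j$ and $c_{V_i^*} + w_i$ are all congruent. Define $c_{\mathbf{1}}$ to be one of them.

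We now have $c_\sigma \equiv c_\rho + w_j$ whenever $\sigma$ occurs in $V_j \otimes \rho$. For non-trivial $\rho$ and $\sigma$, this is the hypothesis on $W_1$. In the remaining cases $(\rho,\sigma)$ is $(\mathbf{1},V_j)$ or $(V_j^*,\mathbf{1})$, and it is the definition of $c_{\mathbf{1}}$. If $V_{j_1} \otimes \cdots \otimes V_{j_m}$ has a non-zero invariant, then summing these congruences along a path from $\mathbf{1}$ to $\mathbf{1}$ gives $w_{j_1} + \cdots + w_{j_m} \equiv 0$.

Thus $\delta_w$ has integer eigenvalues on $R$, and $\exp(2\pi i w)$ fixes $R$ pointwise. By Galois theory it lies in $G$. It is central because $w$ commutes with $G$.
\end{proof}

In particular, the eigenvalues of $w$ are rational. It remains to determine their signs.

\subsection{Positivity}
We use the following consequence of the theorem of Gulliksen and Schoeller that the acyclic closure of the residue field is a minimal resolution \cite[Theorem 6.3.5]{Avramov}. Let $R' = Q/J$ be a minimal presentation of a connected graded commutative algebra, where $Q$ is a polynomial ring, and let everything carry an additional weight grading. If $J$ has a minimal generator of weight $m$, then the divided powers of the corresponding variable give a non-zero class of weight $jm$ in $\Tor^{R'}_{2j}(\CC,\CC)$ for every $j \geq 0$.

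\begin{Lem}\label{Lem: positivity}
Let $w \in \End_G(V)$ be diagonalisable with rational eigenvalues and $\tr w = 1$, and suppose that $\delta_w$ has integer eigenvalues on $R$. If the smallest eigenvalue of $\delta_w$ on $H^{-j}(\Gamma)$ tends to $+\infty$ with $j$, then all eigenvalues of $w$ are positive.
\end{Lem}

\begin{proof}
In this proof, weights are eigenvalues of $\delta_w$. By \eqref{Eq: Tor}, the smallest weight of $\Tor^R_j(S,S)$ tends to $+\infty$. The Koszul complex is a finite resolution of $\CC$ by weight graded free $S$-modules of finite rank, so the same holds for $\Tor^R_j(\CC,\CC)$. Let $U \subseteq V$ be a subrepresentation with a complement, both stable under $w$. Then $R_U = (\Sym U)^G$ is a weight graded algebra retract of $R$. We conclude that
\begin{equation}\label{Eq: retract}
\Tor^{R_U}_j(\CC,\CC) \text{ has only positive weights for } j \gg 0.
\end{equation}

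Let $U$ be the sum of the eigenspaces of $w$ with eigenvalue at most $0$, and suppose that $U \neq 0$. Assume first that $\dim U \geq 2$. Then $G$ acts faithfully on $U$ and contains no pseudo-reflections of $U$, so $R_U$ is not regular. Hence $\Tor^{R_U}_j(\CC,\CC) \neq 0$ for all $j$. All its weights are at most $0$, which contradicts \eqref{Eq: retract}.

Assume now that $\dim U = 1$. Then $G$ is cyclic, say of order $n$. Choose the $x_j$ to be common eigenvectors of $G$ and $w$, with weights $w_j$ and with $w_1 \leq 0$. For $j \geq 2$ there is a unique $b_j$ with $1 \leq b_j \leq n-1$ such that $x_1^{b_j}x_j$ is invariant. Its weight $m_j = b_jw_1 + w_j$ is an integer, and
\[ 1 = \tr w = \sum_{j \geq 2} m_j - w_1\Big( \sum_{j \geq 2} b_j - 1 \Big) \geq \sum_{j \geq 2} m_j. \]
Since $d \geq 3$, some $m_j$ is at most $0$. Fix such a $j$, and write $x = x_1$, $y = x_j$, $b = b_j$ and $t = \lceil n/b \rceil \geq 2$. The ring $R' = \CC[x,y]^G$ contains the monomials
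\[ u_0 = x^n, \qquad u_1 = x^by, \qquad u_2 = x^{tb-n}y^t. \]
The first two are clearly among its minimal monomial generators. So is $u_2$: its degree in $x$ is less than $b$, whereas every non-constant invariant monomial of degree less than $t$ in $y$ has degree at least $b$ in $x$.

The relation $u_0u_2 - u_1^t$ has a non-zero quadratic part. It is therefore a minimal generator of the ideal of relations in a minimal presentation of $R'$. Its weight is $tm_j \leq 0$. Hence $\Tor^{R'}(\CC,\CC)$ has a non-zero class of weight at most $0$ in every even degree. This contradicts \eqref{Eq: retract} for the span of $x$ and $y$.
\end{proof}

\subsection{The classification}
We first record what follows without a bound on the global dimension.

\begin{Pro}\label{Pro: any dimension}
Let $d \geq 3$, and suppose that $\cC \simeq \cC_{d-1}(A)$ for an algebra $A$ of finite global dimension. Then there is a diagonalisable $w \in \End_G(V)$ such that $\tr w = 1$ and $\exp(2\pi i w)$ lies in the centre of $G$. If $\gldim A \leq d-1$, then $w$ can be chosen with positive eigenvalues.
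\end{Pro}

\begin{proof}
Give $\Gamma$ the weight grading of Proposition \ref{Pro: weights}, and let $\delta$ be the derivation which multiplies elements of weight $n$ by $n$. By Proposition \ref{Pro: lifting}, we have $\delta = \delta_{w,c}$. The derivations $\delta_w$ and $[c,-]$ commute, and both $\delta$ and $[c,-]$ are semisimple. We may therefore replace $w$ by its semisimple part.

On $W_d = \ext^d V \otimes l$, the derivation $\delta_{w,c}$ acts by $\tr w$. Hence $\tr w = 1$ by Proposition \ref{Pro: weights}(1). Lemma \ref{Lem: integrality} shows that $\exp(2\pi i w)$ is central in $G$, and that $\delta_w$ has integer eigenvalues on $R$.

The eigenvalues of $\delta_w$ and $\delta$ on $H^*(\Gamma)$ differ by elements of the finite set $\{c_\rho - c_\sigma\}$. If $\gldim A \leq d-1$, then Proposition \ref{Pro: weights}(2) thus verifies the hypothesis of Lemma \ref{Lem: positivity}.
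\end{proof}

Our main result now follows.

\begin{Theo}\label{Theo: classification}
Let $G \leq \SL_d(\CC)$ be a non-trivial finite group acting freely on $\CC^d \setminus \{0\}$. There is a triangle equivalence $\sCM(\widehat{R}) \simeq \cC_{d-1}(A)$ for a finite dimensional algebra $A$ with $\gldim A \leq d-1$ if and only if the centre of $G$ contains a junior element.
\end{Theo}

\begin{proof}
The condition is sufficient by Proposition \ref{Pro: sufficiency}. For $d = 2$ it always holds, since $G$ either contains $-1$ or is cyclic, and every non-trivial element is junior. For $d \geq 3$, an equivalence gives an endomorphism $w$ as in Proposition \ref{Pro: any dimension}. Its eigenvalues are positive with sum $1$, so they lie in $(0,1)$. Hence the central element $\exp(2\pi i w)$ has age $1$.
\end{proof}

\section{Consequences and examples}\label{Sec: Examples}

For cyclic groups, the classification can be stated in terms of birational geometry.

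\begin{Cor}\label{Cor: terminal}
Let $G$ be cyclic. Then $\sCM(\widehat{R})$ is the cluster category of an algebra of global dimension at most $d-1$ if and only if $\CC^d/G$ is not terminal.
\end{Cor}

\begin{proof}
By the Reid-Tai criterion \cite{Reid}, the quotient is terminal if and only if every non-trivial element has age greater than $1$. Ages are integers in $\SL_d(\CC)$, so this means that $G$ has no junior element. Now apply Theorem \ref{Theo: classification}.
\end{proof}

\begin{Exp}
Let $d = 4$. By \cite{MS}, the terminal cyclic groups in our setting are, up to the order of the coordinates, the groups $\langle \frac1n(1,-1,a,-a) \rangle$ with $a$ coprime to $n$. These are therefore exactly the cyclic groups which do not give a generalized $3$-cluster category. For instance, $\langle \frac13(1,2,1,2) \rangle$ is conjugate into $\SL_2(\CC) \times \SL_2(\CC)$, so its skew-group algebra has no higher preprojective grading by \cite{Thibault}. Corollary \ref{Cor: terminal} shows that no other choice of cluster tilting object or enhancement leads to such a cluster category.
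\end{Exp}

For irreducible representations, the bound on the global dimension makes no difference.

\begin{Cor}\label{Cor: irreducible}
Let $V$ be irreducible and $d \geq 3$. Then $\sCM(\widehat{R}) \simeq \cC_{d-1}(A)$ for some algebra $A$ of finite global dimension if and only if $G$ contains the scalar matrix $\frac1d(1,\ldots,1)$.
\end{Cor}

\begin{proof}
By Schur's lemma, the only $w \in \End_G(V)$ of trace $1$ is the scalar $\frac1d$. Apply Propositions \ref{Pro: any dimension} and \ref{Pro: sufficiency}.
\end{proof}

The next example shows that Corollary \ref{Cor: terminal} does not extend to non-abelian groups.

\begin{Exp}
Let $G \leq \SL_4(\CC)$ be generated by
\[ a = \tfr{1}{15}(1,2,4,8) \qquad \text{and} \qquad b = \left( \begin{smallmatrix} 0&0&0&-1 \\ 1&0&0&0 \\ 0&1&0&0 \\ 0&0&1&0 \end{smallmatrix} \right). \]
Then $bab^{-1} = a^8$ and $b^4 = -1$, so $G \simeq C_{15} \rtimes C_8$ has order $120$. Its elements of prime order are $-1$ and certain powers of $a$. None of them has eigenvalue $1$, so the action is free. The element $a$ is junior, hence $\CC^4/G$ is not terminal.

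The eigenvalues of $a$ are distinct and $b$ permutes its eigenspaces transitively, so $V$ is irreducible. The only scalar matrices in $G$ are $\pm 1$. By Corollary \ref{Cor: irreducible}, the category $\sCM(\widehat{R})$ is not equivalent to $\cC_3(A)$ for any algebra $A$ of finite global dimension.
\end{Exp}

Both outcomes occur for non-abelian groups in higher dimensions.

\begin{Exp}
Let $U$ be the $2$-dimensional irreducible representation of the quaternion group $Q_8$, and let $V = U^{\oplus r}$ with $r \geq 2$. The only non-trivial central element is $-1$, which has age $r$. Thus $Q_8$ does not give the cluster category of an algebra of global dimension at most $2r-1$.

Now take $r = 3$ and adjoin the scalar matrices of order $3$. The resulting group $Q_8 \times C_3 \leq \SL_6(\CC)$ still acts freely, and it contains $\frac16(1,\ldots,1)$. Its stable category is therefore a generalized $5$-cluster category, of the algebra constructed in Proposition \ref{Pro: sufficiency}.
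\end{Exp}

\begin{Rem}
If $V$ is reducible and $A$ is allowed to have global dimension at least $d$, then Proposition \ref{Pro: any dimension} only gives a necessary condition, and this condition holds for all cyclic groups. We do not know whether a terminal cyclic quotient singularity can give a category $\cC_{d-1}(A)$ of this more general kind.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Amiot} C. Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009), 2525--2590.

\bibitem{AIR} C. Amiot, O. Iyama and I. Reiten, \emph{Stable categories of Cohen-Macaulay modules and cluster categories}, Amer. J. Math. 137 (2015), 813--857.

\bibitem{AO} C. Amiot and S. Oppermann, \emph{The image of the derived category in the cluster category}, Int. Math. Res. Not. (2013), 733--760.

\bibitem{Avramov} L. L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

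\bibitem{BSW} R. Bocklandt, T. Schedler and M. Wemyss, \emph{Superpotentials and higher order derivations}, J. Pure Appl. Algebra 214 (2010), 1501--1522.

\bibitem{Booth} M. Booth, \emph{Singularity categories via the derived quotient}, Adv. Math. 381 (2021), 107631.

\bibitem{DG} D. Dramburg and O. Gasanova, \emph{A classification of $n$-representation infinite algebras of type $\tilde{A}$}, arXiv:2409.06553.

\bibitem{DwG} W. G. Dwyer and J. P. C. Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. 124 (2002), 199--220.

\bibitem{Farinati} M. Farinati, \emph{Hochschild duality, localization, and smash products}, J. Algebra 284 (2005), 415--434.

\bibitem{Guo} L. Guo, \emph{Cluster tilting objects in generalized higher cluster categories}, J. Pure Appl. Algebra 215 (2011), 2055--2071.

\bibitem{HI} N. Hanihara and O. Iyama, \emph{Enhanced Auslander-Reiten duality and Morita theorem for singularity categories}, arXiv:2209.14090.

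\bibitem{Iyama} O. Iyama, \emph{Higher-dimensional Auslander-Reiten theory on maximal orthogonal subcategories}, Adv. Math. 210 (2007), 22--50.

\bibitem{IT} O. Iyama and R. Takahashi, \emph{Tilting and cluster tilting for quotient singularities}, Math. Ann. 356 (2013), 1065--1105.

\bibitem{IY} O. Iyama and Y. Yoshino, \emph{Mutation in triangulated categories and rigid Cohen-Macaulay modules}, Invent. Math. 172 (2008), 117--168.

\bibitem{KY} M. Kalck and D. Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. 301 (2016), 973--1021.

\bibitem{Keller} B. Keller, \emph{On triangulated orbit categories}, Doc. Math. 10 (2005), 551--581.

\bibitem{KMV} B. Keller, D. Murfet and M. Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011), 591--612.

\bibitem{KR} B. Keller and I. Reiten, \emph{Acyclic Calabi-Yau categories}, Compos. Math. 144 (2008), 1332--1348.

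\bibitem{MS} D. R. Morrison and G. Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. 90 (1984), 15--20.

\bibitem{Reid} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 345--414.

\bibitem{TV} L. de Thanhoffer de V\"olcsey and M. Van den Bergh, \emph{Explicit models for some stable categories of maximal Cohen-Macaulay modules}, Math. Res. Lett. 23 (2016), 1507--1526.

\bibitem{Thibault} L.-P. Thibault, \emph{Preprojective algebra structure on skew-group algebras}, Adv. Math. 365 (2020), 107033.

\bibitem{VdB} M. Van den Bergh, \emph{A relation between Hochschild homology and cohomology for Gorenstein rings}, Proc. Amer. Math. Soc. 126 (1998), 1345--1348; erratum, 130 (2002), 2809--2810.

\end{thebibliography}

\end{document}
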